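\documentclass[a4paper,abstract=true]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[UKenglish]{babel}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rmk}[defn]{Remark}

\theoremstyle{plain}
\newtheorem{thm}[defn]{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{prop}[defn]{Proposition}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\cL}{\mathcal L}
\newcommand{\Id}{\mathrm{Id}}

\title{Shear deformations of coisotropic branes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Kirchhoff-Lukat and Zambon used K3 surfaces to show that a compact brane can be
a $C^2$-limit of coisotropic submanifolds carrying no brane structure. We give an
elementary proof, with an explicit family of hypersurfaces in the $6$-torus. It
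rests on one observation: a shear of real rank one is never complex linear.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

This note concerns the existence of brane structures, in the sense of
\cite{KO,Gualtieri}, on a coisotropic submanifold $Y$ of a symplectic manifold.
Such a structure is a closed $2$-form on $Y$ which, combined with the symplectic
form, makes the normal bundle of the characteristic foliation into a complex
vector bundle (see Definition \ref{def:brane}). Kirchhoff-Lukat and Zambon
\cite[\S 3.3]{KLZ} proved that a small coisotropic deformation can destroy
the existence of a brane structure. Our aim is to give a short proof of their
theorem.

\bigskip
\noindent\textbf{Main results}

\begin{thm*}[Theorem \ref{thm:main}]
There is a compact brane $Y$ in a symplectic manifold such that, for all
$\epsilon>0$, some coisotropic submanifold within $C^2$-distance $\epsilon$ of
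$Y$ carries no brane structure. One can take $Y=\TT^5\subset\TT^6$, and replace
$C^2$ by $C^k$ for any $k$.
\end{thm*}

The proof has two steps.
\begin{itemize}
\item On a brane, the linearized return map $A$ of a closed characteristic is
complex linear, so the real rank of $A-\Id$ is even (Lemma \ref{lem:even}).
\item On the graph of $t\cos x_1$ over $\TT^5$, with $t\neq0$, there is a closed
characteristic for which $A-\Id$ has rank one (\S\ref{subsec:torus}).
\end{itemize}
Only Cartan's formula and linear algebra are used. In \S\ref{subsec:other}, which
is not needed for the theorem, we apply the same argument to all compact branes
of the form $N\times S^1$ with $\dim N>0$. These include the brane used in
\cite{KLZ}.

\bigskip
\noindent\textbf{Relation to earlier work}

The proof in \cite[\S 3.3]{KLZ}, the only previous one that we know of, takes
$Y=N\times S^1$ with $N$ a K3 surface. It has three ingredients: a classification
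of the brane structures on graphs over $Y$; the theorem that an automorphism of a
K3 surface acting trivially on $H^2(N,\ZZ)$ is the identity; and a period bounding
lemma for $C^1$-small vector fields. We use none of these. The price is that we do
not recover the finer result of \cite{KLZ} which says exactly which graphs over
that particular $Y$ are branes.

Several of our ingredients are not new. The invariance of the transverse complex
structure along the characteristics, which is the substance of Lemma
\ref{lem:even}, is due to Kapustin and Orlov \cite[\S 4]{KO}. The idea of deforming
$N\times S^1$ to a graph and examining the return map comes from
\cite[\S 3]{KLZ}. The torus brane appears in \cite[\S 2]{KLZ}, and in
\cite[\S 4.3]{KLZ} the function $\cos^2x_1$ is shown to give an
\emph{infinitesimal} coisotropic deformation of it that does not lift to an
infinitesimal brane deformation. As noted there, such a statement does not imply
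the theorem. What we add is the rank count at a single fixed point of the return
map. It excludes all brane structures on the deformed submanifold, whether or not
they are close to the original one.

\bigskip
\noindent\textbf{Notation:}
We write $S^1=\RR/2\pi\ZZ$ and $\TT^n=(S^1)^n$. A submanifold is within
$C^k$-distance $\epsilon$ of $Y$ if it is the image of an embedding of $Y$ within
$C^k$-distance $\epsilon$ of the inclusion.

\section{Branes}

We fix the terminology in \S\ref{subsec:def}, and derive in \S\ref{subsec:even}
the one property of branes that we need.

\subsection{Definitions}\label{subsec:def}

Let $Y$ be a submanifold of a symplectic manifold $(M,\omega_M)$, and let $\omega$
be the pullback of $\omega_M$ to $Y$. One calls $Y$ \emph{coisotropic} if it
contains its symplectic orthogonal, i.e.\ $TY^{\omega_M}\subset TY$. In that case
$E:=\ker\omega=TY^{\omega_M}$ is the \emph{characteristic distribution}. Every
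hypersurface is coisotropic, with $E$ of rank one.

\begin{defn}\label{def:brane}
A \emph{brane structure} on a coisotropic submanifold $Y$ is a closed $2$-form $F$
on $Y$ such that
\begin{itemize}
\item[a)] $\ker F=E$,
\item[b)] the endomorphism $I$ of $TY/E$ defined by $\omega(Iv,w)=F(v,w)$
satisfies $I^2=-\Id$.
\end{itemize}
The pair $(Y,F)$ is then a \emph{brane}. It is \emph{space-filling} if $Y=M$.
\end{defn}

\subsection{A parity constraint}\label{subsec:even}

\begin{lem}\label{lem:even}
Let $(Y,F)$ be a compact brane, and let $\phi$ be the flow, at some fixed time, of
a vector field $V\in\Gamma(E)$. Suppose that $\phi(y)=y$. Then $d_y\phi$ induces
an automorphism $A$ of $T_yY/E_y$, and $A-\Id$ has even rank.
\end{lem}

\begin{proof}
The forms $\omega$ and $F$ are closed and $\iota_V\omega=\iota_VF=0$, so
$\cL_V\omega=\cL_VF=0$ by Cartan's formula. Thus $\phi$ preserves $\omega$, $F$
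and their kernel $E$. Hence $A$ is well defined and commutes with
$I=\omega^{-1}\circ F$. The image of $A-\Id$ is therefore $I$-invariant. Since
$I^2=-\Id$, it is a complex vector space, and so has even real dimension.
\end{proof}

\section{Nearby coisotropic submanifolds without brane structures}

We prove the theorem in \S\ref{subsec:torus}, and discuss further examples in
\S\ref{subsec:other}.

\subsection{The five-torus}\label{subsec:torus}

On $M=\TT^6$, with angle coordinates $(x_1,y_1,x_2,y_2,q,p)$, consider the
symplectic form
$$\omega_M=dx_1\wedge dy_2+dy_1\wedge dx_2+dq\wedge dp$$
and the compact hypersurfaces
$$Y_t:=\{p=t\cos x_1\},\qquad t\in\RR.$$
Each $Y_t$ is coisotropic. We identify it with $\TT^5$ using the coordinates
$(x_1,y_1,x_2,y_2,q)$.

\begin{thm}\label{thm:main}
The hypersurface $Y_t$ admits a brane structure if and only if $t=0$. In
particular, for all $k$ and all $\epsilon>0$, there is a coisotropic submanifold
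within $C^k$-distance $\epsilon$ of the compact brane $Y_0$ which carries no
brane structure.
\end{thm}

\begin{proof}
The pullback of $\omega_M$ to $Y_t$ is
$$\omega_t=dx_1\wedge(dy_2+t\sin x_1\,dq)+dy_1\wedge dx_2,$$
and its kernel $E$ is spanned by
$$V=\partial_q-t\sin x_1\,\partial_{y_2}.$$

Let $t=0$. The closed form $F=dx_1\wedge dx_2-dy_1\wedge dy_2$ has kernel
$\RR\partial_q=E$, and $I=\omega_0^{-1}\circ F$ is given by
$I\partial_{x_j}=\partial_{y_j}$ and $I\partial_{y_j}=-\partial_{x_j}$. So
$(Y_0,F)$ is a brane.

Let $t\neq0$. The time-$2\pi$ flow of $V$ is the shear
$$\phi(x_1,y_1,x_2,y_2,q)=(x_1,\;y_1,\;x_2,\;y_2-2\pi t\sin x_1,\;q).$$
It fixes the origin, where $E=\RR\partial_q$. The map $A$ induced by $d_0\phi$ on
$T_0Y_t/E_0$ satisfies
$$(A-\Id)v=-2\pi t\;dx_1(v)\,\partial_{y_2}.$$
Thus $A-\Id$ has rank one, and by Lemma \ref{lem:even} there is no brane
structure on $Y_t$.

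The last assertion follows because $t\cos x_1$ and all its derivatives are bounded
by $|t|$.
\end{proof}

\subsection{Other branes}\label{subsec:other}

Let $(N,\omega_N)$ be a compact symplectic manifold of positive dimension with a
space-filling brane structure $F_N$. For example, $F_N+i\omega_N$ can be a
holomorphic symplectic form on a complex torus or on a K3 surface. In
$$(M,\omega_M):=(N\times S^1\times\RR,\;\omega_N+dq\wedge dp),$$
the hypersurface $\{p=0\}$ is a brane when equipped with the pullback of $F_N$.
It too is a $C^\infty$-limit of hypersurfaces without brane structures.

\begin{prop}\label{prop:general}
Choose $o\in N$ and $h\in C^\infty(N)$ with $h(o)=0$ and $d_oh\neq0$. Then for
$t\neq0$ the hypersurface $Y_t:=\{p=th^2/2\}$ carries no brane structure.
\end{prop}

\begin{proof}
Define $X$ by $\iota_X\omega_N=dh$, and let $\psi_s$ be its flow, which preserves
$h$. On $Y_t\cong N\times S^1$ the pullback of $\omega_M$ is
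$\omega_N+th\,dq\wedge dh$. Since $dh(X)=0$, its kernel is spanned by
$V=\partial_q-thX$. The time-$2\pi$ flow of $V$ is
$$\phi(x,q)=\bigl(\psi_{-2\pi th(x)}(x),\,q\bigr).$$
It fixes $(o,0)$, where $V=\partial_q$. The induced map $A$ on
$T_{(o,0)}Y_t/\RR\partial_q\cong T_oN$ satisfies
$$(A-\Id)v=-2\pi t\;d_oh(v)\,X_o.$$
As $d_oh$ and $X_o$ are non-zero, $A-\Id$ has rank one, and Lemma \ref{lem:even}
applies.
\end{proof}

\begin{rmk}[Higher codimension]
For $m\geq1$, replace $M$ by $M\times T^*\TT^{m-1}$, and $Y_t$ by its product with
the zero section. This product is coisotropic of codimension $m$, and it is a
brane for $t=0$. The new tangent directions lie in the characteristic
distribution, so the map $A$ is unchanged, and there is again no brane structure
for $t\neq0$. Taking $N=\TT^{4n}$, we get examples of every codimension $m\geq1$
with $TY/E$ of any rank $4n\geq4$.
\end{rmk}

\begin{thebibliography}{KLZ25}

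\bibitem[Gua03]{Gualtieri}
Marco Gualtieri.
\newblock {\em Generalized complex geometry}.
\newblock PhD thesis, University of Oxford, 2003. arXiv:math/0401221.

\bibitem[KLZ25]{KLZ}
Charlotte Kirchhoff-Lukat and Marco Zambon.
\newblock Coisotropic branes in symplectic manifolds.
\newblock Preprint, 2025. arXiv:2507.08620.

\bibitem[KO03]{KO}
Anton Kapustin and Dmitri Orlov.
\newblock Remarks on {A}-branes, mirror symmetry, and the {F}ukaya category.
\newblock {\em J. Geom. Phys.}, 48(1):84--99, 2003. arXiv:hep-th/0109098.

\end{thebibliography}

\end{document}
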